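\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,slashed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\title[T-duality without invariance]{Ricci flow, Killing spinors, and T-duality without invariance}
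\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T-duality is known to exchange invariant solutions of the Ricci flow and of the Killing spinor equations in generalized geometry. We show that on a compact manifold most of the invariance hypothesis follows from the equations. A solution of the gauge-fixed Ricci flow which has a dual at one instant has a dual at all earlier and later times, and the duals solve the flow. This holds for Poisson-Lie T-duality with spectators and for dressing cosets, where there may be no isometries. If the instant is not the initial one, the duality need only be defined on an open set. For the Killing spinor equations with exact dilaton, a connected group which preserves the generalized metric preserves the dilaton and every Killing spinor. We also prove time-analyticity and backward uniqueness for the Ricci flow on Courant algebroids, and show that compact T-dual solutions have the same number of supersymmetries.
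\end{abstract}

\maketitle

\section{Introduction}

T-duality relates geometric structures on Courant algebroids over different manifolds. For torus bundles it is an isomorphism $E/T\cong\hat E/\hat T$ of Courant algebroids over a common base \cite{CG}. Garcia-Fernandez proved that such an isomorphism exchanges the invariant solutions of the Ricci flow and of the Killing spinor equations \cite[Theorem 6.5]{GF}, extending a result of Streets for the flow \cite{St}. The invariance assumed there is complete. The generalized metric and the divergence must be invariant at every time, and a Killing spinor is carried across only if it is itself invariant. In this work we ask how much of this is forced by the equations.

For the flow, the question is most interesting when there is no symmetry group, as in the Poisson-Lie T-duality of Klim\v c\'ik and \v Severa \cite{KS1,KS2}. We therefore work with a \emph{duality correspondence} between Courant algebroids $E\to M$ and $\hat E\to\hat M$. This consists of submersions
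$$
M\overset{p}{\longleftarrow}C\overset{\hat p}{\longrightarrow}\hat M
$$
and an identification $p^*E=\hat p^*\hat E$ compatible with the brackets (Definition \ref{def:corr}). The duality of \cite{GF}, Poisson-Lie T-duality with spectators, and dressing cosets are examples, and they are \emph{global} correspondences when the fibres are connected. In general $p$ need not be surjective. A pair $(G,\dv)$, formed by a generalized metric and a divergence operator on $E$, \emph{has a dual} if its pull-back to $C$ is also the pull-back of a pair on $\hat E$.

The divergence is a free gauge parameter in the flow of \cite{GF}, so its evolution has to be prescribed before any property can propagate in time. We use the \emph{Bianchi gauge} of Definition \ref{def:flow}, which for the divergence $\dv_\mu$ of a density $\mu$ is the dilaton flow of \cite{SSV}. We call $G$ \emph{Riemannian} if its $+1$-eigenbundle is positive definite and the anchor $\pi$ maps it isomorphically onto $TM$. We call $G$ \emph{elliptic} under the weaker condition $\pi G\pi^*>0$. Neither condition restricts the signature of the $-1$-eigenbundle, so the setting of the Hull-Strominger system is included. Our main result is as follows; see Theorems \ref{th:flow} and \ref{th:killing} and Corollary \ref{cor:susy} for the details.

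\begin{theorem}\label{th:intro}
Let $E$ be a Courant algebroid over a compact connected manifold.
\begin{enumerate}[i)]
\item Let $(G_t,\dv_t)$, $0\le t<t_*$, be an elliptic solution of the Ricci flow in Bianchi gauge, and fix a duality correspondence. If the solution has a dual at one time $t_0>0$, then it has a dual at every $t\in[0,t_*)$, and the duals solve the flow. For a global correspondence one can also take $t_0=0$.
\item Let $(G,\dv_\mu)$ be a solution of the Killing spinor equations with $G$ Riemannian. A connected Lie group of automorphisms of $E$ which preserves $G$ also preserves $\mu$ and every Killing spinor. Hence T-duality between Riemannian generalized metrics on torus bundles identifies the full spaces of Killing spinors.
\end{enumerate}
\end{theorem}

Let us compare this with the developments since \cite{GF}. \v Severa and Valach proved that Poisson-Lie T-duality, including spectators and dressing cosets, exchanges the Ricci tensors \cite{SV1,SV2}. De Fraja, Marotta and Szabo proved the same for isometric Courant algebroid relations \cite{DMS}. Our Proposition \ref{prop:ricci} puts these statements in a common form. They say that the flow is \emph{tangent} to the space of pairs which have a dual. Tangency alone does not keep a solution in that space, as Example \ref{ex:sphere} shows. Streets, Strickland-Constable and Valach proved existence and forward uniqueness for the flow \cite{SSV}. Uniqueness gives persistence forward in time for dualities along complete isometries, which is the main theorem of \cite{DMS}. It also applies in the absence of spectators, where the flow reduces to an ordinary differential equation \cite{SV2}. Part i) needs neither isometries nor such a reduction, it holds backward in time, and for $t_0>0$ it is local. In particular, the flow cannot create a duality in finite time, even on a small open set.

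As for part ii), Poisson-Lie T-duality is compatible with the supersymmetry transformations of pulled-back fields \cite{KSV}. In physics, a Killing spinor is known to survive an isometric duality when its Kosmann derivative vanishes \cite{BKO,KLMO}, and this is treated as a condition to be checked in each case. The recent work \cite{Cu} likewise dualizes along symmetries which preserve the special structure. Part ii) shows that the condition always holds for compact solutions with exact dilaton. Examples \ref{ex:hopf} and \ref{ex:flat} show that both the density and the group are needed. For an arbitrary global correspondence we prove that it is enough to check the condition at one point (Proposition \ref{prop:spinor}). To our knowledge, both parts of Theorem \ref{th:intro} are new.

The main analytic difficulty is that the flow is only weakly parabolic. We show that in Bianchi gauge its velocity satisfies a strictly parabolic equation, coupled to an ordinary differential equation for the Courant structure. It follows that solutions are real analytic in time (Theorem \ref{th:analytic}). For the classical Ricci flow, backward uniqueness and time-analyticity are due to Kotschwar \cite{Ko1,Ko2} (see also \cite{Sh}), and the idea of passing to a coupled system is taken from his work. We also use Uhlenbeck's moving frames \cite{Ha}, in the spirit of the bracket flow of \cite{FLS}, and Angenent's parameter trick \cite{An}.

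\section{Metric algebroids}\label{sec:metric}

\subsection{Brackets, divergences and pull-backs}

The Jacobi identity fails on a correspondence space, so we begin by recording what survives without it. A \emph{metric algebroid} \cite{Va} is a vector bundle $F\to C$ with a nondegenerate symmetric pairing, an anchor $\pi\colon F\to TC$, and a bilinear bracket on sections, such that
\begin{equation}\label{eq:axioms}
\begin{split}
[s_1,fs_2]&=f[s_1,s_2]+\pi(s_1)(f)s_2,\\
\pi(s_1)\la s_2,s_3\ra&=\la[s_1,s_2],s_3\ra+\la s_2,[s_1,s_3]\ra,\\
[s_1,s_2]+[s_2,s_1]&=\pi^*d\la s_1,s_2\ra.
\end{split}
\end{equation}
It is a \emph{Courant algebroid} if each $[s,\cdot]$ is a derivation of the bracket. In that case $\pi$ preserves brackets and $\pi\pi^*=0$. A \emph{divergence} is a linear map $\dv\colon\Gamma(F)\to C^\infty(C)$ with $\dv(fs)=f\dv s+\pi(s)f$. A positive density $\mu$ gives the divergence $\dv_\mu s=\mu^{-1}L_{\pi(s)}\mu$.

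In a local orthonormal frame $e_\alpha$ we raise indices with the pairing, sum over repeated indices, and write
$$
\partial_\alpha=\pi(e_\alpha),\qquad c_{\alpha\beta\gamma}=\la[e_\alpha,e_\beta],e_\gamma\ra,\qquad d_\alpha=\dv e_\alpha.
$$
The axioms \eqref{eq:axioms} say exactly that $c$ is totally skew and
\begin{equation}\label{eq:bracket}
\la[s_1,s_2],s_3\ra=c_{\alpha\beta\gamma}s_1^\alpha s_2^\beta s_3^\gamma+\pi(s_1)(s_2^\gamma)s_{3\gamma}-\pi(s_2)(s_1^\gamma)s_{3\gamma}+\pi(s_3)(s_1^\gamma)s_{2\gamma}.
\end{equation}
A change of frame acts linearly on $(\partial_\alpha,c_{\alpha\beta\gamma},d_\alpha)$. So, for a fixed pairing, the triples $(\pi,[\cdot,\cdot],\dv)$ are the sections of a vector bundle $\mathbb B$.

Let $E\to M$ be a Courant algebroid and $p\colon C\to M$ a submersion. Let $\rho\colon p^*E\to TC$ be a lift of the anchor, that is, $dp\circ\rho=\pi$. By \eqref{eq:bracket} there is a unique metric algebroid structure on $p^*E$ with anchor $\rho$ and $[p^*s_1,p^*s_2]=p^*[s_1,s_2]$. A divergence on $E$ lifts uniquely by $(p^*\dv)(p^*s)=p^*(\dv s)$.

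By a \emph{metric derivation} of $F$ we mean an operator $Z$ on sections, covering a vector field $X$, with $Z(fs)=fZs+X(f)s$ and $X\la s,s\ra=2\la Zs,s\ra$. Each function $f$ gives a metric derivation $N_f=[\pi^*df,\cdot]$, and \eqref{eq:axioms} yields
\begin{equation}\label{eq:N}
\la N_fs_1,s_2\ra=-\big([\pi(s_1),\pi(s_2)]-\pi[s_1,s_2]\big)f.
\end{equation}
Thus $N_f$ depends linearly and pointwise on $df$, and it vanishes on a Courant algebroid.

\subsection{The Ricci tensor}

A \emph{generalized metric} is a symmetric endomorphism $G$ of $F$ with $G^2=\Id$. We write $V_\pm$ for its eigenbundles and $s_\pm$ for the components of a section. The indices $a,b,c$ refer to $V_+$, and $\bar a,\bar b,\bar c$ to $V_-$. For $v\in\Gamma(V_+)$ and $w\in\Gamma(V_-)$, the section $[w,v]_+$ is tensorial in $w$, and $[v,w]_-$ is tensorial in $v$. Following \cite{SV2}, for a pair $(G,\dv)$ we set
\begin{equation}\label{eq:ric}
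\Ric^+(v,w)=\dv[w,v]_+-\pi(w)\dv v-\tr_{V_+}[[\,\cdot\,,w]_-,v]_+.
\end{equation}
We define $\Ric^-(w,v)$ by exchanging $V_+$ and $V_-$. On a Courant algebroid these are the Ricci tensors of \cite[Definition 4.5]{GF}. Indeed, the connections used there satisfy $D_wv=[w,v]_+$ and $\tr Dv=\dv v$, so the trace of their curvature is \eqref{eq:ric}.

\begin{lemma}\label{lem:defect}
On a metric algebroid, $\Ric^+(v,fw)=f\Ric^+(v,w)$ and
$$
\Ric^+(fv,w)=f\Ric^+(v,w)-\tfrac12\la(N_fG)v,w\ra.
$$
\end{lemma}

\begin{proof}
When $w$ is replaced by $fw$, the first term of \eqref{eq:ric} and the trace both acquire the extra term $\pi([w,v]_+)f$, and these cancel. When $v$ is replaced by $fv$, the extra terms add up to
$$
\pi([w,v]_+)f+\pi(v)\pi(w)f-\pi(w)\pi(v)f-\pi([v,w]_-)f.
$$
This equals $-\la N_fv,w\ra$ by \eqref{eq:N}. Finally, $(N_fG)v=2(N_fv)_-$.
\end{proof}

Let $W_G\subset\mathfrak o(F)$ be the bundle of skew endomorphisms which anticommute with $G$. On a Courant algebroid we define $\Rc=\Rc(G,\dv)\in\Gamma(W_G)$ by
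$$
\la\Rc v,w\ra=-\tfrac12\big(\Ric^+(v,w)+\Ric^-(w,v)\big).
$$
This is the skew part of the total Ricci tensor of \cite[Section 5.1]{GF}. On any metric algebroid, the divergence of $A\in\Gamma(W_G)$ is
\begin{equation}\label{eq:delta}
(\delta A)(s)=\dv(As)-\tr\big(r\mapsto A([r_-,s_+]_++[r_+,s_-]_-)\big).
\end{equation}
When $s$ is replaced by $fs$, both $\dv(As)$ and the trace acquire the term $\pi(As)f$. Hence $\delta A\in\Gamma(F^*)$, and $\delta$ commutes with pull-backs.

\subsection{The Dirac operator}

We use the Clifford relation $v\cdot v=\la v,v\ra$. A \emph{spinor bundle} $\cS$ for $V_+$ is a real or complex bundle of absolutely irreducible Clifford modules with trivialized determinant. These are the twisted spinor bundles of \cite[Section 3.2]{GF}, and a spin structure provides one. A metric derivation $Z$ of $V_+$ over a vector field $X$ lifts canonically to $\cS$. In a local spin frame the lift is
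\begin{equation}\label{eq:lift}
Z\eta=X(\eta)-\tfrac14\la Ze_a,e_b\ra e^ae^b\eta.
\end{equation}
For $s\in\Gamma(F)$, let $\cL_s$ be the lift of $[s,\cdot]_+$. For $w\in\Gamma(V_-)$ this operator is tensorial in $w$, and we denote it by $D_w$. We also set
\begin{equation}\label{eq:dirac}
\slashed D=e^a\partial_a+\tfrac12d_ae^a-\tfrac1{12}c_{abc}e^ae^be^c.
\end{equation}
On a Courant algebroid, $D$ and $\frac12\slashed D$ are the operators $D^+_-$ and $\slashed D^+$ of \cite{GF} written in a frame. The next identity is a version for $V_+$ of the Cartan formula for generating operators \cite{AX}.

\begin{lemma}\label{lem:cartan}
On a metric algebroid, $\slashed D$ is independent of the frame, and
\begin{equation}\label{eq:cartan}
\slashed D(v\cdot\eta)+v\cdot\slashed D\eta=2\cL_v\eta+(\dv v)\eta,\qquad v\in\Gamma(V_+).
\end{equation}
\end{lemma}

\begin{proof}
The anticommutator of \eqref{eq:dirac} with $v$ is
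$$
2v^a\partial_a+\dv v+\sum_{a\neq b}\big(\partial_av_b-\tfrac12v^cc_{cab}\big)e^ae^b.
$$
By \eqref{eq:bracket}, $\la[v,e_a],e_b\ra=v^cc_{cab}-\partial_av_b+\partial_bv_a$, so \eqref{eq:cartan} follows from \eqref{eq:lift}. The operators defined by two frames differ by an odd element $\chi$ of the Clifford algebra. By \eqref{eq:cartan}, the even element $v\chi+\chi v=2\iota_v\chi$ acts as zero for all $v$. The even Clifford algebra acts faithfully on $\cS$, so $\chi=0$.
\end{proof}

In particular, $D$ and $\slashed D$ commute with pull-backs. A \emph{Killing spinor} is a section $\eta$ of $\cS$ with $D\eta=0$ and $\slashed D\eta=0$. A pair \emph{solves the Killing spinor equations} if it has a nowhere vanishing Killing spinor.

\section{The Ricci flow in Bianchi gauge}\label{sec:flow}

\subsection{A parabolic system for the velocity}

Let $E\to M$ be a Courant algebroid. The Ricci flow of \cite[Definition 5.1]{GF} is
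\begin{equation}\label{eq:GFflow}
\la(\partial_tG)w,v\ra=-2\Ric^+(v,w),
\end{equation}
with $\dv_t$ arbitrary. A change of divergence changes the right hand side by an inner derivation of $E$ \cite{SV2}. We remove this freedom as follows.

\begin{definition}\label{def:flow}
A smooth family $(G_t,\dv_t)$, $t\in[0,t_*)$, solves the \emph{Ricci flow in Bianchi gauge} if
\begin{equation}\label{eq:flow}
\partial_tG=[\Rc,G],\qquad\partial_t\dv=-2\delta\Rc.
\end{equation}
It is \emph{elliptic} if $\la G_t\pi^*\xi,\pi^*\xi\ra>0$ for all $t$ and all nonzero $\xi\in T^*M$.
\end{definition}

\begin{remark}\label{rem:SSV}
The first equation is \eqref{eq:GFflow} whenever $\Ric^+(v,w)=\Ric^-(w,v)$. This is the skew-symmetry property of \cite{GF}, and it always holds for $\dv=\dv_\mu$ \cite{SV2}. In that case the contracted Bianchi identity \cite{SSV} reads $-2\delta\Rc=\pi^*d\mathcal R$, where $\mathcal R$ is the generalized scalar curvature, normalized as in \cite{SV2}. So the second equation is induced by $\partial_t\mu=\mathcal R\mu$. Up to a constant rescaling of time, this is the flow of \cite{SSV}, which has a short-time solution for any Riemannian $G_0$ and any $\mu_0$ on a compact manifold. Riemannian metrics are elliptic, because $\pi\pi^*=0$ gives $\la G\pi^*\xi,\pi^*\xi\ra=2|(\pi^*\xi)_+|^2$.
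\end{remark}

Fix a pair $(G_0,\dv_0)$ and put $W=W_{G_0}$. Any smooth path $k=k_t$ in $\Gamma(W)$ determines a path of pairs $(G^k,\dv^k)$ starting at $(G_0,\dv_0)$, by
\begin{equation}\label{eq:path}
\partial_t\Phi=\Phi k,\quad\Phi_0=\Id,\qquad G^k=\Phi G_0\Phi^{-1},\qquad\partial_t\dv^k=-2\delta(\Phi k\Phi^{-1}).
\end{equation}
Here $\delta$ is taken with respect to $(G^k,\dv^k)$, so the last equation is a pointwise affine ordinary differential equation. Set
$$
R(k)=\Phi^{-1}\Rc(G^k,\dv^k)\Phi,\qquad\mathbf b(k)=\Phi^*(\pi,[\cdot,\cdot],\dv^k).
$$
These are paths in $\Gamma(W)$ and $\Gamma(\mathbb B)$, respectively. Given a solution of \eqref{eq:flow}, solve $\partial_t\Phi=\Rc\,\Phi$ with $\Phi_0=\Id$, and call $h=\Phi^{-1}\Rc\,\Phi$ its \emph{velocity}. Then the solution is $(G^h,\dv^h)$, and $h=R(h)$.

\begin{lemma}\label{lem:system}
For every smooth path $k$, with $\mathbf b=\mathbf b(k)$, we have
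$$
\partial_t\mathbf b=Q(\mathbf b,k),\qquad\partial_tR(k)=L_{\mathbf b}k.
$$
Here $Q$ is bilinear, of order zero in $\mathbf b$ and of order one in $k$. The operator $L_{\mathbf b}$ is linear of order two, and its coefficients are polynomials in $\mathbf b$ and its first spatial derivatives. Its principal part is the scalar operator $\frac12(\pi G^k\pi^*)^{ij}\partial_{x^i}\partial_{x^j}$.
\end{lemma}

\begin{proof}
Take an orthonormal frame $e_\alpha$ adapted to $G_0$, and put $k_{\alpha\beta}=\la ke_\alpha,e_\beta\ra$. The components of $\mathbf b$ are the quantities $(\partial_\alpha,c_{\alpha\beta\gamma},d_\alpha)$ of the frame $\Phi e_\alpha$, which is adapted to $G^k$. By \eqref{eq:bracket}, \eqref{eq:delta} and \eqref{eq:path}, their time derivatives are
\begin{align*}
\dot\partial_\alpha&=k_{\alpha\beta}\partial^\beta,\\
\dot c_{\alpha\beta\gamma}&=\partial_\alpha k_{\beta\gamma}+\partial_\beta k_{\gamma\alpha}+\partial_\gamma k_{\alpha\beta}+\cdots,\\
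\dot d_\alpha&=\partial^\beta k_{\alpha\beta}-2\partial^\beta k_{\alpha\beta}+\cdots,
\end{align*}
where the omitted terms are products of $k$ with $c$ or $d$. This gives $Q$. In the same frame, up to terms quadratic in $(c,d)$,
$$
\Ric^+_{a\bar b}=\partial^cc_{\bar bac}-\partial_{\bar b}d_a+\cdots,\qquad\Ric^-_{\bar ba}=\partial^{\bar c}c_{a\bar b\bar c}-\partial_ad_{\bar b}+\cdots.
$$
Their time derivatives are therefore linear in $k$, with coefficients of the stated form. Since $k_{ab}=k_{\bar a\bar b}=0$, the terms of second order in $k$ are
\begin{align*}
\partial_t\Ric^+_{a\bar b}&\equiv\partial^c\partial_ak_{c\bar b}-\partial^c\partial_ck_{a\bar b}+\partial_{\bar b}\partial^{\bar c}k_{a\bar c},\\
\partial_t\Ric^-_{\bar ba}&\equiv\partial^{\bar c}\partial_{\bar c}k_{a\bar b}-\partial^{\bar c}\partial_{\bar b}k_{a\bar c}-\partial_a\partial^ck_{c\bar b}.
\end{align*}
Commutators of vector fields have order one. Adding, we get
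$$
\partial_tR(k)_{a\bar b}\equiv\tfrac12(\partial^c\partial_c-\partial^{\bar c}\partial_{\bar c})k_{a\bar b},
$$
which is the stated principal part. Patching these local formulae with a partition of unity defines $Q$ and $L_{\mathbf b}$ globally, for any section $\mathbf b$ of $\mathbb B$.
\end{proof}

\subsection{Analyticity in time}

Let $M$ be compact, and let $h$ be the velocity of an elliptic solution. By Lemma \ref{lem:system},
\begin{equation}\label{eq:velocity}
\partial_th=L_{\mathbf b(h)}h,\qquad h_0=\Rc(G_0,\dv_0).
\end{equation}
Let $\mathbf b_0$ be the initial value of $\mathbf b(h)$, and put $L_0=L_{\mathbf b_0}$. Fix $\theta\in(0,1)$ and $0<\tau_0<\min(1,t_*)$. For $\tau\le\tau_0$, consider the parabolic H\"older spaces $\mathcal X=C^{2+\theta,1+\theta/2}$ and $\mathcal Y=C^{\theta,\theta/2}$ of sections of $W$ over $M\times[0,\tau]$.

We use the following facts from linear Schauder theory \cite[Chapter VII]{LSU}. Since $L_0$ has smooth coefficients and scalar elliptic principal part, the map
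$$
\mathcal P\colon\mathcal X\to\mathcal Y\times C^{2+\theta}(W),\qquad k\mapsto(\partial_tk-L_0k,\,k_0)
$$
is an isomorphism, and $\mathcal P^{-1}$ takes smooth data to smooth sections. The norm of $\mathcal P^{-1}$ is bounded independently of $\tau\le\tau_0$, because the data extend to $[0,\tau_0]$, constantly in time, with the same norm.

\begin{lemma}\label{lem:fixed}
For $r$ large, and then $\tau$ small, the map
$$
\Psi(k)=\mathcal P^{-1}\big((L_{\mathbf b(k)}-L_0)k,\,h_0\big)
$$
is real analytic and $\frac12$-Lipschitz on the open ball of radius $2r$ in $\mathcal X$. It preserves the closed ball of radius $r$, and $h$ is its unique fixed point there. The same holds with any $s\in[0,t_*)$ as initial time, and $\tau$ can be chosen locally uniformly in $s$.
\end{lemma}

\begin{proof}
Choose $r$, independent of $\tau$, larger than $\|h\|_{\mathcal X}$ and $2\|\mathcal P^{-1}(0,h_0)\|_{\mathcal X}$. Let $\mathcal Z$ be the space of sections of $\mathbb B$ which lie in $C^{\theta,\theta/2}$ together with their first spatial derivatives. The operator $\int_0^t$ has norm $O(\tau^{1-\theta/2})$ on $C^{\theta,\theta/2}$. Since $Q$ has order one in $k$, the operator $S_k\mathbf b=\int_0^tQ(\mathbf b,k)$ on $\mathcal Z$ satisfies
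$$
\|S_k\|\le\mathrm{const}\cdot\tau^{1-\theta/2}\|k\|_{\mathcal X}.
$$
For small $\tau$, the formula $\mathbf b(k)=(\Id-S_k)^{-1}\mathbf b_0$ thus extends $\mathbf b(k)$ to an analytic map from the ball of radius $2r$ to $\mathcal Z$. On this ball both $\mathbf b(k)-\mathbf b_0$ and its derivative in $k$ are $O(\tau^{1-\theta/2})$.

By Lemma \ref{lem:system}, $(\mathbf b,k)\mapsto L_{\mathbf b}k$ is a polynomial map $\mathcal Z\times\mathcal X\to\mathcal Y$, with bounds independent of $\tau$. So $\Psi$ is analytic with derivative $O(\tau^{1-\theta/2})$, and $\|\Psi(0)\|\le r/2$. By \eqref{eq:velocity}, $h$ is a fixed point. Starting at time $s$ only replaces $(\mathbf b_0,h_0)$ by $(\mathbf b(h)_s,h_s)$, and all the constants are locally uniform in $s$.
\end{proof}

\begin{theorem}\label{th:analytic}
Let $M$ be compact. An elliptic solution of \eqref{eq:flow} is a real analytic function of $t\in(0,t_*)$ with values in $C^1$. Two elliptic solutions which agree at one time agree at all times for which both are defined.
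\end{theorem}

\begin{proof}
For $\lambda$ near $1$, the path $h^\lambda_t=h_{\lambda t}$ depends continuously on $\lambda$ in $\mathcal X$. As $Q$ is bilinear, $\mathbf b(\lambda h^\lambda)_t=\mathbf b(h)_{\lambda t}$. Hence $(\lambda,h^\lambda)$ is a zero of the analytic map
$$
(\lambda,k)\longmapsto\big(\partial_tk-\lambda L_{\mathbf b(\lambda k)}k,\;k_0-h_0\big).
$$
Its derivative in $k$ at $(1,h)$ is $\mathcal P\circ(\Id-d\Psi_h)$, which is invertible by Lemma \ref{lem:fixed}. By the analytic implicit function theorem, $\lambda\mapsto h^\lambda\in\mathcal X$ is analytic near $1$. Evaluating at $t\in(0,\tau)$ shows that $t\mapsto h_t\in C^2$ is analytic on $(0,\tau)$. Moving the initial time, it is analytic on $(0,t_*)$. Now $\Phi$ and $\mathbf b(h)$ solve linear ordinary differential equations with analytic coefficients in the Banach spaces $C^2$ and $C^1$, respectively. They are therefore analytic, and so is $(G_t,\dv_t)$.

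Suppose that two solutions agree at $t_0$. Take $t_0$ as the initial time, and take $r$ large enough for both velocities. These are fixed points of the same contraction, so the solutions agree on some interval $[t_0,t_0+\tau]$. By analyticity and continuity they agree throughout.
\end{proof}

Comparing a solution with its image under an automorphism, we obtain a converse to the preservation of symmetries in \cite{SSV}.

\begin{corollary}\label{cor:isom}
Along an elliptic solution on a compact manifold, the group of automorphisms of $E$ which preserve $(G_t,\dv_t)$ is independent of $t$.
\end{corollary}

\section{T-duality and the Ricci flow}\label{sec:duality}

\subsection{Duality correspondences}

Let $E\to M$ and $\hat E\to\hat M$ be Courant algebroids. Suppose we are given submersions $p\colon C\to M$ and $\hat p\colon C\to\hat M$, and an orthogonal identification $F=p^*E=\hat p^*\hat E$. For a vector field $X$ in $\Ker dp$, let $\nabla_X$ be the derivation of $F$ over $X$ which kills the sections pulled back from $M$. Define $\hat\nabla_Y$ for $Y$ in $\Ker d\hat p$ in the same way.

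\begin{definition}\label{def:corr}
These data, with a map $\rho\colon F\to TC$ lifting both anchors, form a \emph{duality correspondence} if:
\begin{itemize}
\item[(D1)] $E$ and $\hat E$ induce the same bracket on $F$ with anchor $\rho$;
\item[(D2)] for each function $f$ on $C$ one can write locally $N_f=\nabla_X+\hat\nabla_Y$, with $X$ in $\Ker dp$ and $Y$ in $\Ker d\hat p$.
\end{itemize}
The correspondence is \emph{global} if $p$ and $\hat p$ are surjective, $\hat p$ has connected fibres, and there are vector fields $Y_1,\dots,Y_m$ spanning $\Ker d\hat p$ and metric derivations $Z_1,\dots,Z_m$ of $E$ such that
\begin{equation}\label{eq:global}
\hat\nabla_{Y_j}\circ p^*=p^*\circ Z_j.
\end{equation}
Two pairs are \emph{dual} if $p^*(G,\dv)=\hat p^*(\hat G,\widehat{\dv})$ on $F$. A pair on $E$ \emph{has a dual} if it is dual to a pair over $\hat p(C)$, which is then unique.
\end{definition}

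\begin{example}[Relations]\label{ex:rel}
If $(p,\hat p)$ is an immersion, (D2) follows from (D1). To see this, let $f$ be pulled back from $M$. Then $N_f$ kills the sections pulled back from $M$ and covers a vector field $X$ in $\Ker dp$, so $N_f=\nabla_X$. The same holds for $\hat M$, and the differentials of these two kinds of functions span $T^*C$.

This applies when the graph of $p^*E\cong\hat p^*\hat E$ is a Dirac structure in $E\times\overline{\hat E}$ supported on $C\subset M\times\hat M$, as in the approach through relations of \cite{Vy,DMS}. Here $\rho=(\pi,\hat\pi)$, and by \eqref{eq:bracket} the involutivity of the graph is (D1).
\end{example}

\begin{example}[Poisson-Lie T-duality with spectators]\label{ex:PL}
Let $E_0\to B$ be a Courant algebroid, and let $\phi\colon M\to B$ and $\hat\phi\colon\hat M\to B$ be surjective submersions. Suppose that $E=\phi^*E_0$ and $\hat E=\hat\phi^*E_0$ are Courant algebroids for some lifts of the anchor \cite{SV2}. Take $C=M\times_B\hat M$ and $\rho=(\pi,\hat\pi)$. The two brackets agree on the sections of $E_0$, which gives (D1), and (D2) holds by Example \ref{ex:rel}. Two pairs are dual exactly when they come from the same pair on $E_0$.

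If $\phi$ has connected fibres, the correspondence is global. Choose vector fields $X_j$ spanning $\Ker d\phi$, put $Y_j=(X_j,0)$, and let $Z_j$ be the derivation over $X_j$ which kills $\phi^*\Gamma(E_0)$. The duality of \cite[Definitions 6.1 and 6.2]{GF} is the case $E_0=E/T\cong\hat E/\hat T$. There one can take for $Z_j$ the generators of the action of $T$.
\end{example}

\begin{example}[Dressing cosets]\label{ex:dressing}
In Example \ref{ex:PL}, let $K$ be a connected Lie group and $\chi\colon\mathfrak k\to\Gamma(E_0)$ a linear map which preserves brackets and has isotropic image. Suppose that the derivations $[\chi(\cdot),\cdot]$ integrate to actions of $K$ on $E_0$, $E$ and $\hat E$, which are free and proper on $M$ and $\hat M$. The pull-back of $\chi(\mathfrak k)$ spans an isotropic subbundle $J$ in each of $E$, $\hat E$ and $F$. In each case the invariant sections of $J^\perp$ are closed under the bracket, and those of $J$ form an ideal. So the bracket descends to $(J^\perp/J)/K$. The reductions of $E$ and $\hat E$ are the dual Courant algebroids of \cite{KS2,SV2}, over $M/K$ and $\hat M/K$.

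The reduction of $F$ is a metric algebroid over $C/K$ which is the pull-back of both, so (D1) holds. For an invariant function $f$ on $C$ we have $N_f=\nabla_X+\hat\nabla_Y$. The fields $X$ and $Y$ are unique, because $\Ker dp\cap\Ker d\hat p=0$, and hence they are invariant. Both derivations preserve $J$ and $J^\perp$, so this identity descends and gives (D2). If $\phi$ has connected fibres, choosing the $X_j$ invariant shows that the reduced correspondence is global.
\end{example}

The restriction of a correspondence to an open subset of $C$ is again a correspondence. Correspondences with $p$ not surjective also arise from torus actions with fixed points, where one dualizes over the locus on which the action is free.

\subsection{The Ricci tensor under duality}\label{subsec:local}

We need to compare the two sides for pairs which are not known to have a dual. Take local coordinates $(x,y)$ on $C$ with $\hat p(x,y)=x$, and an orthonormal frame $\hat e_\alpha$ of $\hat E$. In this frame $\hat\nabla$ is differentiation in $y$. By (D1) the structure functions of $F$ are those of $\hat E$, and
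\begin{equation}\label{eq:rho}
\rho(\hat e_\alpha)=\hat\pi(\hat e_\alpha)+q^i_\alpha(x,y)\partial_{y^i}.
\end{equation}
Given any pair $(G,\dv)$ on $E$, let $u=(G^\beta_\alpha,d_\alpha)$ be the components of $p^*(G,\dv)$ in this frame. Consider the polynomials in $u$ and its derivatives, with coefficients smooth in $(x,y)$. Let $\cI$ be the ideal generated by the derivatives of $u$ which involve at least one $\partial_{y^i}$. It is stable under $\partial_x$ and $\partial_y$, and its elements vanish when $u$ is independent of $y$.

\begin{lemma}\label{lem:local}
The components of $p^*\Ric^\pm$, $p^*\Rc$ and $p^*(\delta\Rc)$ have the form $\hat P(u)+\mathcal E(u)$, with $\mathcal E\in\cI$. Here $\hat P$ is the expression which computes the same tensor on $\hat E$; it involves only $x$-derivatives, and its coefficients depend only on $x$. For $\Ric^\pm$ and $\Rc$, both terms have order at most two in $G$ and at most one in $d$.
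\end{lemma}

\begin{proof}
Evaluate \eqref{eq:ric} in $F$ on $v=\frac12(\Id+G)\hat e_\alpha$ and $w=\frac12(\Id-G)\hat e_\beta$. The result is a polynomial in $u$, its derivatives along the fields \eqref{eq:rho}, and the structure functions, with the stated orders. Modulo $\cI$ we may drop the terms $q^i_\alpha\partial_{y^i}$, and what remains is $\hat P(u)$.

Now write $\hat e_\alpha=\Lambda^\gamma p^*e_\gamma$ for a frame $e_\gamma$ of $E$. On pulled-back sections, \eqref{eq:ric} in $F$ is the pull-back of \eqref{eq:ric} in $E$. So by Lemma \ref{lem:defect} the quantity just computed equals
$$
(p^*\Ric^+)(v,w)-\tfrac12\big\la(N_{\Lambda^\gamma}\,p^*G)(p^*e_\gamma)_+,w\big\ra.
$$
By (D2), $N_{\Lambda^\gamma}\,p^*G=\hat\nabla_{Y^\gamma}p^*G$ for some $Y^\gamma$ in $\Ker d\hat p$ which does not depend on $G$. Hence the last term lies in $\cI$. Replacing $G$ by $-G$ gives the claim for $\Ric^-$, and so for $\Rc$. The claim for $\delta\Rc$ follows from \eqref{eq:delta} and \eqref{eq:rho}, because $\delta$ commutes with pull-backs and $\cI$ is stable under derivatives.
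\end{proof}

Taking $u$ independent of $y$ gives the following statement, which for the examples above goes back to \cite{GF,SV1,SV2,DMS}.

\begin{proposition}\label{prop:ricci}
For dual pairs, the tensors $\Ric^\pm$, $\Rc$ and $\delta\Rc$ have the same pull-backs to $C$. If a solution of \eqref{eq:GFflow} or \eqref{eq:flow} has a dual at every time, then the duals solve the same equation.
\end{proposition}

For a global correspondence, call a tensor on $E$ \emph{invariant} if it is killed by all the $Z_j$. Equivalently, its pull-back to $C$ is the pull-back of a tensor on $\hat E$. The $Z_j$ need not preserve the bracket, and they need not commute with $L_0$. The next lemma replaces this missing symmetry.

\begin{lemma}\label{lem:commutator}
Assume that the correspondence is global and that $(G_0,\dv_0)$ has a dual. Then there are differential operators $B_{jl}$ on $W$, of order at most one, such that
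$$
[Z_j,L_0]=\sum_lB_{jl}Z_l.
$$
\end{lemma}

\begin{proof}
The $Z_j$ kill $G_0$, so they act on $\Gamma(W)$. Apply Lemma \ref{lem:system} to a constant path $k$. It shows that $L_0k$ is the sum of $[\Rc,k]$ and the variation of $\Rc$ in the direction $\dot G=[k,G_0]$, $\dot{\dv}=-2\delta k$.

Work in the chart above, where the components $u_0$ of $(G_0,\dv_0)$ and those of its Ricci tensor depend only on $x$. There $p^*\dot G$ is algebraic in $p^*k$, with coefficients depending only on $x$. By \eqref{eq:rho}, $p^*(\delta k)$ is the sum of a first order operator in $x$, with coefficients depending only on $x$, applied to $p^*k$, and a linear combination of the $\partial_{y^i}p^*k$.

We now linearize Lemma \ref{lem:local} at $u_0$. Each monomial of $\mathcal E$ has a factor which contains a $y$-derivative and so vanishes at $u_0$. Only the variation of such a factor can contribute. Counting orders, we obtain
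\begin{equation}\label{eq:LC}
p^*(L_0k)=L_C(p^*k),\qquad L_C=\hat L+\sum_iA_i\partial_{y^i}.
\end{equation}
Here $\hat L$ has order at most two and involves only $x$, and the $A_i$ have order at most one.

Write $Y_j=\sum_if^i\partial_{y^i}$, a scalar operator in our frame. Then
$$
[Y_j,L_C]=\sum_i\big([f^i,\hat L]\partial_{y^i}+[Y_j,A_i]\partial_{y^i}+A_i[Y_j,\partial_{y^i}]\big).
$$
Each term is an operator of order at most one composed with a vector field in $\Ker d\hat p$. As the $Y_l$ span this bundle, $[Y_j,L_C]=\sum_lB'_{jl}Y_l$ with $B'_{jl}$ of order at most one. By \eqref{eq:global}, and by \eqref{eq:LC} applied to $k$ and to $Z_jk$,
$$
p^*([Z_j,L_0]k)=\sum_lB'_{jl}\,p^*(Z_lk).
$$
Since $p$ is a surjective submersion, it has a local section near each point of $M$. Restricting to these sections proves the claim locally, and a partition of unity completes the proof.
\end{proof}

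\subsection{Main result}

We can now prove the first part of Theorem \ref{th:intro}.

\begin{theorem}\label{th:flow}
Consider a duality correspondence between $E\to M$ and $\hat E\to\hat M$, with $M$ compact. Let $(G_t,\dv_t)$, $t\in[0,t_*)$, be an elliptic solution of \eqref{eq:flow} on $E$ which has a dual at some time $t_0$. Assume either that $t_0>0$ or that the correspondence is global. Then:
\begin{enumerate}[i)]
\item The solution has a dual at every $t\in[0,t_*)$, and the duals solve \eqref{eq:flow}.
\item If $\hat M$ is compact, any elliptic solution on $\hat E$ which is dual to $(G_t,\dv_t)$ at $t_0$ is dual to it at all times for which both are defined.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The case $t_0>0$.} In a chart as in Section \ref{subsec:local}, Lemma \ref{lem:local} shows that the components $u_t$ satisfy
$$
\partial_tu=\hat P(u)+\mathcal E(u),\qquad\mathcal E\in\cI,
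$$
where $\partial_t\hat u=\hat P(\hat u)$ is the flow on $\hat E$. The coefficients of $\hat P$ do not depend on $y$, so $\partial_{y^i}\hat P(u)$ lies in $\cI$. Hence so does $\partial_t\partial_{y^i}u$. It follows that, along the solution, the time derivative of any element of $\cI$ is again given by an element of $\cI$. By induction this applies to $\partial_t^n\partial_{y^i}u$ for all $n$.

At time $t_0$ all the elements of $\cI$ vanish. So, at each point, $\partial_{y^i}u$ vanishes to infinite order at $t_0$. By Theorem \ref{th:analytic} it vanishes on $(0,t_*)$, and by continuity also at $0$. Thus each chart defines a solution of \eqref{eq:flow} on an open subset of $\hat M$, which is analytic in $t>0$ at each point.

Two such solutions agree at $t_0$ on their common domain, since both equal the given dual. The equation determines all their time derivatives at $t_0$, so they agree there at all times. They therefore glue over $\hat p(C)$, which proves i). A solution as in ii) is also analytic in time by Theorem \ref{th:analytic}, and the same argument shows that it agrees with the family of duals.

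\emph{The case $t_0=0$.} Now the correspondence is global. We claim that the map $\Psi$ of Lemma \ref{lem:fixed} preserves the smooth invariant paths.

Let $k$ be such a path, with $p^*k=\hat p^*\hat k$. Apply \eqref{eq:path} to $k$ on $E$, and to $\hat k$ on $\hat E$ starting from the dual of $(G_0,\dv_0)$. The pull-backs of the two resulting paths of pairs solve the same ordinary differential equations on $F$, so they are dual. By Proposition \ref{prop:ricci}, $R(k)$ is invariant. Hence so are $h_0=R(k)_0$ and $L_{\mathbf b(k)}k=\partial_tR(k)$. By Lemma \ref{lem:commutator}, $L_0k$ is invariant as well.

Therefore $k'=\Psi(k)$ is smooth, and both $(\partial_t-L_0)k'$ and $k'_0$ are invariant. By Lemma \ref{lem:commutator}, the sections $z_j=Z_jk'$ satisfy
$$
\partial_tz_j=L_0z_j+\sum_lB_{jl}z_l,\qquad z_j|_{t=0}=0.
$$
This is a linear, strictly parabolic system on the compact manifold $M$. So all the $z_j$ vanish, which proves the claim.

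The iterates $\Psi^n(0)$ are thus invariant. They converge to $h$ in $\mathcal X$, so $h$ is invariant on $[0,\tau]$. As we saw above, this implies that $(G_t,\dv_t)=(G^h_t,\dv^h_t)$ has a dual for $t\le\tau$. Now i) follows from the first case. In the situation of ii), the family of duals is elliptic for small $t$, because $\hat M$ is compact. By Theorem \ref{th:analytic} it agrees with the given solution for small $t$, and the first case applies again.
\end{proof}

In i) nothing is assumed about the compactness or completeness of the dual. When $t_0=0$, some global hypothesis on the correspondence is necessary.

\begin{example}\label{ex:sphere}
Let $g_0$ be a metric on $S^2$ which is round on an open cap and has no nonzero Killing field. By Remark \ref{rem:SSV}, its classical Ricci flow $g_t$, with the Riemannian densities, gives a solution of \eqref{eq:flow} on $TS^2\oplus T^*S^2$ after rescaling time. Dualize along the rotations of the punctured cap. The solution has a dual at $t=0$. If it had a dual at some $t>0$, the rotation field would be a local Killing field of $g_t$. The metric $g_t$ is real analytic \cite{Ba}, and local Killing fields extend globally on a simply connected analytic manifold \cite{No}. This contradicts Corollary \ref{cor:isom}.
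\end{example}

\section{T-duality and Killing spinors}\label{sec:killing}

\subsection{Descent of Killing spinors}

Consider dual pairs $(G,\dv)$ and $(\hat G,\widehat{\dv})$, and assume that $\hat p$ is surjective with connected fibres. Let $\cS$ be a spinor bundle for $V_+$. The derivations $\hat\nabla_Y$ preserve $p^*V_+$, so they lift to $p^*\cS$. We call $\eta\in\Gamma(\cS)$ \emph{invariant} if $\hat\nabla p^*\eta=0$. For a global correspondence this means that $Z_j\eta=0$ for all $j$.

\begin{proposition}\label{prop:spinor}
Let $\eta$ be a nowhere vanishing Killing spinor for $(G,\dv)$.
\begin{enumerate}[i)]
\item If $\eta$ is invariant, then $p^*\cS=\hat p^*\hat\cS$ for a spinor bundle $\hat\cS$ of $\hat V_+$. Every invariant Killing spinor descends to a Killing spinor of $(\hat G,\widehat{\dv})$.
\item Assume that the correspondence is global, $M$ is connected and $\pi(V_-)=TM$. If the spinors $Z_j\eta$ all vanish at one point, then $\eta$ is invariant.
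\end{enumerate}
\end{proposition}

\begin{proof}
By irreducibility, $p^*\cS$ is the quotient of $\hat p^*Cl(\hat V_+)$ by the annihilator of $p^*\eta$. This annihilator is constant along the connected fibres of $\hat p$. So $p^*\cS$ descends to a bundle $\hat\cS$, whose sections are the $\hat\nabla$-parallel sections of $p^*\cS$. The trivialization of the determinant is parallel, and descends too. By Lemma \ref{lem:cartan}, the operators $D$ and $\slashed D$ on $F$ are the pull-backs both of those on $E$ and of those on $\hat E$. This proves i).

For ii), use a frame of $\hat E$ adapted to $\hat G$. In this frame $D_{\hat e_{\bar b}}$ is the sum of $\rho(\hat e_{\bar b})$ and a matrix which depends only on $x$. Applying $Y_j$ to $Dp^*\eta=0$ gives
$$
D_{\hat e_{\bar b}}(Y_j\,p^*\eta)=[\rho(\hat e_{\bar b}),Y_j]\,p^*\eta.
$$
By \eqref{eq:rho} the commutator lies in $\Ker d\hat p$, so it is a combination of the $Y_l$. Restricting to local sections of $p$, we get $D(Z_j\eta)=\sum_l\alpha_{jl}\otimes Z_l\eta$ for local sections $\alpha_{jl}$ of $V_-^*$. Since $\pi(V_-)=TM$, the $Z_j\eta$ solve a homogeneous linear ordinary differential equation along every short curve in $M$. Their common zero set is therefore open and closed.
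\end{proof}

The condition in ii) is algebraic. Choose $w_j\in\Gamma(V_-)$ whose anchor is the vector field covered by $Z_j$. Then $Z_j\eta=(Z_j-D_{w_j})\eta$, and $Z_j-D_{w_j}$ is the lift of a section of $\mathfrak o(V_+)$.

\subsection{The compact case}

We now prove the second part of Theorem \ref{th:intro}. We do not assume that $V_-$ is definite, that the action is free, or that its generators are inner derivations of $E$.

\begin{theorem}\label{th:killing}
Let $E$ be a Courant algebroid over a compact connected manifold $M$, and let $(G,\dv_\mu)$ solve the Killing spinor equations, with $G$ Riemannian. Let a connected Lie group $K$ act on $E$ by automorphisms preserving $G$. Then $K$ preserves $\mu$, and its Lie algebra annihilates every Killing spinor.
\end{theorem}

\begin{proof}
Identify $V_+$ with $TM$ by the anchor. The pairing becomes a Riemannian metric $g$, with density $\mu_g$. For $X\in\Gamma(V_+)$, the section $\bar X=X-\pi^*X^\flat$ lies in $V_-$ and has anchor $X$. So $\nabla^+_XU=[\bar X,U]_+$ is a metric connection on $TM$, for which Killing spinors are parallel.

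As is well known, its torsion $H$ is a three-form. Indeed, put $\Gamma_{abc}=g(\nabla^+_{e_a}e_b,e_c)$. The components of the Lie bracket of $e_a$ and $e_b$ are $\la[e_a,e_b],e_c-\bar e_c\ra=c_{abc}-\Gamma_{cab}$, and hence $H_{abc}=\Gamma_{abc}+\Gamma_{bca}+\Gamma_{cab}-c_{abc}$.

\emph{The density.} A solution of the Killing spinor equations with $V_+$ positive definite has $\Ric^+=0$ \cite[Proposition 5.7]{GF}. If an element of $K$ takes $\mu$ to $e^f\mu$, then $\Ric^+$ vanishes for both $\dv_\mu$ and $\dv_\mu+\la\pi^*df,\cdot\ra$. Subtracting the two expressions \eqref{eq:ric} gives $[w,(\pi^*df)_+]_+=0$ for all $w\in\Gamma(V_-)$. Thus $\nabla^+df=0$. Since $f$ has a critical point, it is constant. Since the total volume is preserved, $f=0$.

\emph{The spinors.} Let $Z$ be a generator of the action, covering a vector field $X$. The anchor is equivariant, so $Z$ acts on $V_+=TM$ as the Lie derivative $L_X$. Give $\cS$ the canonical positive definite real inner product $(\cdot,\cdot)$ for which vectors act symmetrically. It is preserved by the lifts \eqref{eq:lift}. By \eqref{eq:dirac}, any spinors $\zeta,\zeta'$ satisfy
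\begin{equation}\label{eq:green}
(\slashed D\zeta,\zeta')+(\zeta,\slashed D\zeta')=\dv_\mu\big((e^a\zeta,\zeta')e_a\big).
\end{equation}
Let $\eta,\eta'$ be Killing spinors. Then $(\eta,\eta')$ is constant, and
$$
\omega^{ab}=(e^ae^b\eta,\eta')-g^{ab}(\eta,\eta')
$$
is skew and $\nabla^+$-parallel. Define a vector field and two functions by
$$
\Xi=\omega^{ab}X_be_a,\qquad f_1=\omega^{ab}g(\nabla^+_{e_a}X,e_b),\qquad f_2=\omega^{ab}H(X,e_a,e_b).
$$
We compute three combinations of $f_1$ and $f_2$.

First, the torsion is skew, so the trace of $\nabla^+$ is the Riemannian divergence. As $\omega$ is parallel,
\begin{equation}\label{eq:one}
\dv_{\mu_g}\Xi=f_1.
\end{equation}

Second, $L_XU=\nabla^+_XU-\nabla^+_UX-H(X,U,\cdot)^\sharp$. By \eqref{eq:lift} and $\nabla^+\eta=0$,
\begin{equation}\label{eq:two}
4(Z\eta,\eta')=f_1+f_2.
\end{equation}

Third, $[X,\cdot]_+=\nabla^+_X+[\pi^*X^\flat,\cdot]_+$, and
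$$
-\la[\pi^*X^\flat,e_a],e_b\ra=dX^\flat(e_a,e_b)=g(\nabla^+_{e_a}X,e_b)-g(\nabla^+_{e_b}X,e_a)+H(X,e_a,e_b).
$$
Hence $4(\cL_X\eta,\eta')=2f_1+f_2$. On the other hand, \eqref{eq:cartan} and \eqref{eq:green} give
$$
2(\cL_X\eta,\eta')=\dv_\mu\big(\Xi+(\eta,\eta')X\big)-(\eta,\eta')\dv_\mu X=\dv_\mu\Xi.
$$
Therefore
\begin{equation}\label{eq:three}
2\dv_\mu\Xi=2f_1+f_2.
\end{equation}

Combining \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}, we obtain
$$
4(Z\eta,\eta')=2\dv_\mu\Xi-\dv_{\mu_g}\Xi=\dv_\nu\Xi,\qquad\nu=\mu^2/\mu_g.
$$
Since $Z$ preserves $G$ and $\mu$, the spinor $Z\eta$ is again a Killing spinor, and we may take $\eta'=Z\eta$. Integrating against the positive density $\nu$ gives $Z\eta=0$.
\end{proof}

If $K$ acts freely and properly, we may take $E_0=E/K$ in Example \ref{ex:PL}. By Proposition \ref{prop:spinor}, every Killing spinor then passes to every abelian or non-abelian dual. For tori the argument can be reversed.

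\begin{corollary}\label{cor:susy}
Let $M$ and $\hat M$ be principal torus bundles over a compact connected base $B$, with equivariant Courant algebroids such that $E/T\cong\hat E/\hat T$. Let $G$ and $\hat G$ be invariant Riemannian generalized metrics which correspond under this isomorphism. If $(G,\dv_\mu)$ solves the Killing spinor equations, then it has a dual $(\hat G,\dv_{\hat\mu})$, and the duality induces an isomorphism between the full spaces of Killing spinors.
\end{corollary}

\begin{proof}
By Theorem \ref{th:killing}, $\mu$ is invariant, so it is the product of a density $\mu_B$ on $B$ and a Haar density on the fibres. Then $\dv_\mu$ is the pull-back of $\dv_{\mu_B}$ on $E/T$. The same is true of $\dv_{\hat\mu}$, where $\hat\mu$ is the product of $\mu_B$ and a Haar density of $\hat T$. This is the dilaton shift of \cite[Proposition 6.8]{GF}. By Theorem \ref{th:killing} and Proposition \ref{prop:spinor}, every Killing spinor on $M$ descends to $\hat M$. Applying the same two results on $\hat M$ gives the inverse map.
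\end{proof}

Solutions of the Hull-Strominger system on a compact manifold are solutions of the Killing spinor equations of the kind considered here \cite[Theorem 7.4]{GF}. Consequently, in the T-duality theorem for that system \cite[Theorem 7.6]{GF} only the generalized metric has to be assumed invariant. The invariance of the complex structure and of the holomorphic volume form follows, as they are determined by the spinor and the dilaton.

We finish with two examples which show that the hypotheses of Theorem \ref{th:killing} are needed.

\begin{example}\label{ex:hopf}
The divergence must come from a density. Let $M=SU(2)\times U(1)$, with Lie algebra $\mathfrak m$ and a bi-invariant metric. Take $E=(\mathfrak m\oplus\overline{\mathfrak m})\times M$, with anchor the two-sided action, and $V_+=\mathfrak m$. Let $e_1,e_2,e_3$ span $\mathfrak{su}(2)$, put $d_4=c_{123}$, and let the other $d_\alpha$ vanish. By \eqref{eq:dirac}, the Killing spinors are the constant spinors with $e^4\eta=e^1e^2e^3\eta$, which form a half-spin space. The derivation $[e_1,\cdot]$ generates a circle action preserving $(G,\dv)$. It acts on constant spinors by the invertible element $-\frac12c_{123}e^2e^3$, so no nonzero Killing spinor is invariant. Compare the loss of reduced holonomy on the Hopf surface in \cite{Cu}.
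\end{example}

\begin{example}\label{ex:flat}
The group action cannot be replaced by an arbitrary global correspondence. Let $K=\mathbb C\rtimes\mathbb R$, where $\vartheta\in\mathbb R$ acts by $e^{i\vartheta}$, with the flat left-invariant metric $|dz|^2+d\vartheta^2$. Put
$$
M=(\mathbb Z[i]\rtimes2\pi\mathbb Z)\backslash K,\qquad\hat M=(\mathbb Z[i]\rtimes\pi\mathbb Z)\backslash K.
$$
The left-invariant sections exhibit both standard Courant algebroids as pull-backs of the quadratic Lie algebra $\mathfrak k\ltimes\mathfrak k^*$. The two flat metrics, with their Riemannian divergences, are dual in the sense of Example \ref{ex:PL}. The manifold $M$ is a torus and has parallel spinors. The holonomy of $\hat M$ contains a half-turn, whose spin lifts square to $-1$. So $\hat M$ has no nonzero parallel spinor for any spin structure. For Poisson-Lie T-duality, the condition in Proposition \ref{prop:spinor} therefore cannot be omitted, even between compact flat manifolds.
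\end{example}

\end{document}
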